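\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Bc}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{choice}[theorem]{Choice}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

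\begin{document}

\title{Exponential mixing in a randomly driven gas of inelastic hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ inelastic hard spheres on a torus that are heated by white noise and lose energy only when they collide. For every $N$, every dimension $d\ge2$, every restitution coefficient in $(0,1)$ and all but finitely many diameters, each connected component of the phase space carries a unique steady state, which attracts the dynamics exponentially fast in total variation. Inelastic collapse is handled by making collisions below a threshold speed elastic. Our estimates are uniform in the threshold and hold for every limiting dynamics as it tends to zero. If one sphere can cross the torus without meeting the others, its stationary velocity tail is of exponential order, and so is heavier than the tail $\exp(-c|v|^{3/2})$ of kinetic theory. The main step is a lower bound on the dissipation at high energy, obtained by comparing the gas with two decoupled groups of spheres on all time scales.
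\end{abstract}

\maketitle

\section{Introduction}

Consider $N\ge2$ spheres of unit mass and diameter $a\in(0,\frac12)$ in $\T^d=\R^d/\Z^d$, $d\ge2$. Between collisions they move according to
\begin{equation}\label{eq:free}
\d x_i(t)=v_i(t)\,\d t,\qquad \d v_i(t)=\d W_i(t),\qquad i=1,\dots,N.
\end{equation}
When spheres $i$ and $j$ touch, with $x_i-x_j=a\omega$, their velocities become
\begin{equation}\label{eq:rule}
v_i-\tfrac{1+\alpha}{2}\la v_i-v_j,\omega\ra\omega\qquad\text{and}\qquad v_j+\tfrac{1+\alpha}{2}\la v_i-v_j,\omega\ra\omega .
\end{equation}
Here $\alpha$ is the restitution coefficient, which may depend on the impact speed. The $W_i$ are obtained from $N$ independent standard Brownian motions in $\R^d$ by subtracting their average. This amounts to working in the frame of the center of mass, whose velocity would otherwise diffuse freely. There is no friction in \eqref{eq:free}.

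\subsection{Physical background}
The system \eqref{eq:free}--\eqref{eq:rule} is known as the uniformly heated granular gas. Williams and MacKintosh \cite{WM} introduced it on a line, and van Noije, Ernst, Trizac and Pagonabarraga \cite{NE,NETP} developed its theory in two and three dimensions. It has since become a standard model of a fluid out of equilibrium. The theory starts from the premise that heating and collisional losses balance in a steady state, and goes on to predict exponential relaxation, long-range correlations and velocity tails of the form $\exp(-c|v|^{3/2})$. The premise is supported by simulations. To our knowledge, however, even the existence of a steady state has not been proved for the particle system.

The closest rigorous results concern the spatially homogeneous Boltzmann approximation. For that equation, Gamba, Panferov and Villani \cite{GPV} constructed steady states, tails of order $3/2$ were established in \cite{BGP,GPV}, and Mischler and Mouhot \cite{MM} proved uniqueness and convergence for $\alpha$ close to $1$. An $N$-particle model without positions is discussed in \cite{GMMMRT}. In these models a fast particle collides at a rate proportional to its speed by assumption. Spheres with positions need not do so, because a fast sphere can travel along an empty lane. Positions are retained in \cite{BK}, which computes the steady state of one particle between two inelastic walls on a line, where this difficulty does not arise.

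A second difficulty is inelastic collapse, that is, infinitely many collisions in finite time \cite{CSB,DV}. The continuation after collapse is not unique at the level of the Fokker--Planck equation, even for one particle and one wall \cite{HJV}. A common remedy in simulations is to make collisions elastic when the impact speed is below a small threshold $\delta$; see \cite{BCDR}, and \cite{LuM} for related rules. We use this remedy and then let $\delta\to0$.

\subsection{Overview of the main results}
Our results may be summarized as follows.

\begin{theorem}\label{thm:informal}
Fix $d$, $N$ and $\alpha\in(0,1)$. For all but finitely many diameters $a$, and in each connected component of the configuration space, the gas with threshold $\delta\in(0,1]$ has a unique invariant probability measure $\mu^\delta$. There are positive constants $\lambda,c,C$, independent of $\delta$, such that
\[
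\big\|\mathrm{Law}(x(t),v(t))-\mu^\delta\big\|_{\mathrm{TV}}\le Ce^{\lambda|v(0)|}e^{-ct},\qquad t\ge0 .
\]
As $\delta\to0$, the dynamics converges along subsequences to Markov extensions of \eqref{eq:free}--\eqref{eq:rule}, each of which has the same properties. If the component contains a free lane, then $-\log\mu^\delta(|v|\ge V)$ is of exact order $V$ as $V\to\infty$.
\end{theorem}

The precise statements are Theorems \ref{thm:main} and \ref{thm:limit} and Corollary \ref{cor:tail}. The constants depend on $N$, so the exponential tail does not contradict the results for the Boltzmann equation.

We use Harris' theorem, and the difficulty is to find a Lyapunov function. For Langevin dynamics with singular repulsion, such functions are built by correcting the energy \cite{HeM,LM,NO}, and they rely on friction. Here the generator applied to the energy is a positive constant away from collisions. Moreover, the probability of having no collision in unit time need not tend to zero as the speed $V=|v|$ grows. We show instead that, with probability bounded below, an amount of energy of order $V$ is lost in a fixed time (Proposition \ref{prop:loss}). This lowers the speed by an amount of order one, which is just enough to make $e^{\lambda|v|}$ decrease on average.

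The order $V$ has a simple explanation. A sphere drifting out of a lane passes obstacles at intervals of time $1/V$. It therefore first meets one at a depth of order $1/V$, and so with normal speed of order $V^{1/2}$. To turn this into a proof, we must allow for arbitrary collisions among the other spheres and rule out long sequences of much weaker impacts. We split the spheres into two groups with well separated velocities. Between two collisions across the groups, the relative motion of their centers of mass is independent of their internal motions. One Gaussian mode of the noise then acts as a rigid random translation of one group, and a weak impact requires this translation to fall in a thin shell. The resulting probabilities are summable over all time scales between $1/V$ and $1$.

\subsection{Organization of the paper}
Section \ref{sec:main} gives the setting, the assumptions and the main results. Section \ref{sec:moment} contains the dissipation estimate and the Lyapunov bound. In Section \ref{sec:erg} we establish irreducibility and compactness, both uniformly in the threshold, and prove the main results. Well-posedness and three elementary lemmas are proved in Appendix \ref{sec:app}.

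\section{Main results}\label{sec:main}

\subsection{Functional setting}
Let
\[
H=\Big\{v\in(\R^d)^N:\sum_iv_i=0\Big\},\qquad \M=\Big\{x\in(\T^d)^N:\sum_ix_i=0\Big\}.
\]
Then $\M$ is a flat torus of dimension $n=d(N-1)$ with tangent space $H$, and $W=(W_1,\dots,W_N)$ is a standard Brownian motion in $H$. For $y\in\T^d$, we write $|y|$ for the distance to $0$. For each of the $m=N(N-1)/2$ pairs $k=\{i,j\}$, set
\[
h_k(x)=\frac{|x_i-x_j|-a}{\sqrt2},\qquad \nu_k=\nabla h_k .
\]
The function $h_k$ is $1$-Lipschitz. Where $0<|x_i-x_j|<\frac12$, it is smooth, $\nu_k$ is a unit vector in $H$, and $0\le\nabla^2h_k\le\sqrt2/|x_i-x_j|$.

The open set $\{\min_kh_k>0\}\subset\M$ may be disconnected, and the dynamics cannot pass from one component to another. We fix a component $D$ and take $\Omega=D\times H$ as the phase space. Its points are written $z=(x,v)$. By \emph{free motion} we mean the solution of \eqref{eq:free} with all collisions ignored.

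At a collision of the pair $k$ at time $t$, the \emph{impact speed} is $g_t=-\la v(t-),\nu_k(x(t))\ra$, the normal relative speed divided by $\sqrt2$. The rule \eqref{eq:rule} reads
\begin{equation}\label{eq:jump}
v(t)=v(t-)+\big(1+\alpha(g_t)\big)g_t\,\nu_k(x(t)).
\end{equation}
We put $g_t=0$ if there is no collision at time $t$.

\subsection{Main assumptions and well-posedness}
Our condition on the restitution law covers every constant in $(0,1)$.

\begin{assumption}\label{as:alpha}
The function $\alpha\in C^1((0,\infty);(0,1])$ satisfies $(g\alpha(g))'>0$. There are constants $\alpha_*<1$ and $g_*\ge1$ such that $\alpha(g)\le\alpha_*$ for $g>g_*$.
\end{assumption}

For $\delta\in(0,1]$, the law with threshold $\delta$ is given by $\alpha_\delta(g)=1$ for $g\le\delta$ and $\alpha_\delta(g)=\alpha(g)$ for $g>\delta$. Our second condition excludes jammed configurations.

\begin{assumption}\label{as:jam}
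For every $x\in\overline D$ there is $u\in H$ such that $\la u,\nu_k(x)\ra>0$ for all $k$ with $h_k(x)=0$.
\end{assumption}

\begin{remark}
This is not a low density condition. For given $d$ and $N$, it holds in every component for all but finitely many $a$; see Lemma \ref{lem:generic}. The configurations at which it fails are the periodic analogues of the balanced configurations of \cite{BBK}.
\end{remark}

Both assumptions are in force from now on. We use the second in the following uniform form.

\begin{choice}\label{ch:theta}
The constants $\kappa\in(0,1)$ and $0<\theta\le\min\{\kappa a/(8\sqrt d),(\frac12-a)/5\}$ are such that each $x\in\overline D$ admits a unit vector $u(x)\in H$ with
\begin{equation}\label{eq:cone}
\la u(x),\nu_k(y)\ra\ge\kappa,\quad 0\le\nabla^2h_k(y)\le\frac2a\qquad\text{whenever } h_k(x)\le2\theta,\ \dist(x,y)\le\theta .
\end{equation}
\end{choice}

To see that this is possible, take $x^0\in\overline D$ and a unit vector $u$ given by Assumption \ref{as:jam}. On a small ball $B(x^0,r)$, the products $\la u,\nu_k\ra$ are bounded below by a positive constant for the pairs in contact at $x^0$, and $h_k>r$ for the other pairs. Cover $\overline D$ by finitely many of the balls $B(x^0,r/2)$ and take $\theta$ smaller than all their radii. The Hessian bound holds because $7a/8\le|y_i-y_j|<\frac12$.

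\begin{definition}
Given a restitution law, a state $z\in\Omega$ and a continuous path $W$, the \emph{trajectory} follows free motion until some pair is in contact. The contact is \emph{regular} if it involves exactly one pair and has positive impact speed. In that case we apply \eqref{eq:jump} and continue. The \emph{lifetime} $\zeta$ is the first time at which a contact is not regular or the contacts accumulate.
\end{definition}

\begin{proposition}\label{prop:wp}
For the law $\alpha_\delta$, $\delta\in(0,1]$, and all $z\in\Omega$ and $t\ge0$, almost surely $\zeta=\infty$ and $(x(t),v(t))\in\Omega$.
\end{proposition}

The proof, an adaptation of Alexander's argument \cite{Al}, is in the appendix. Since $W$ has independent increments, the trajectories define a Markov semigroup $P^\delta_t$ on $\Omega$.

\subsection{Geometric ergodicity}
We write $\mu(f)=\int f\,\d\mu$.

\begin{theorem}\label{thm:main}
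There are positive constants $\lambda,c,C$, depending only on $d,N,a,D,\alpha_*,g_*$, with the following property. For every $\delta\in(0,1]$, the semigroup $P_t^\delta$ has a unique invariant probability measure $\mu^\delta$, and
\begin{equation}\label{eq:mix}
\mu^\delta\big(e^{\lambda|v|}\big)\le C,\qquad \big|P^\delta_tf(x,v)-\mu^\delta(f)\big|\le Ce^{\lambda|v|}e^{-ct}
\end{equation}
for all $t\ge0$, all $(x,v)\in\Omega$ and all measurable $f$ with $|f|\le e^{\lambda|v|}$.
\end{theorem}

The next result removes the threshold.

\begin{theorem}\label{thm:limit}
Every sequence $\delta\to0$ has a subsequence along which $P_t^\delta f\to P^0_tf$ locally uniformly on $(0,\infty)\times\Omega$ for all $f\in C_b(\Omega)$, where $P^0_t$ is a Markov semigroup on $\Omega$. Every such limit has the following properties.

1. It extends the dynamics without threshold: if $z(t)$ is the trajectory from $z$ with restitution law $\alpha$ and lifetime $\zeta$, then
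\begin{equation}\label{eq:ext}
P^0_t(z,S)\ge\P\big(t<\zeta,\ z(t)\in S\big)\qquad\text{for all Borel sets } S\subset\Omega .
\end{equation}
Equality holds if $\zeta=\infty$ almost surely.

2. It has a unique invariant probability measure $\mu^0$, which is the weak limit of $\mu^\delta$ along the subsequence, and \eqref{eq:mix} holds for $\delta=0$.
\end{theorem}

\begin{remark}
Since $P_t^0(z,\Omega)=1$, the limiting dynamics has no spheres in contact at any fixed time, almost surely, even after a collapse. We do not prove that the continuation after collapse is independent of the subsequence.
\end{remark}

We say that sphere $i$ has a \emph{free lane} in $D$ if, in some configuration of $D$, it can be translated around the torus along the first coordinate axis without touching another sphere. Some component has a free lane as soon as $N-1$ spheres fit outside a tube around that axis.

\begin{corollary}\label{cor:tail}
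If sphere $i$ has a free lane in $D$, there is a constant $C$ such that
\[
e^{-CV}\le\mu^\delta(|v_i|\ge V)\le\mu^\delta(|v|\ge V)\le Ce^{-\lambda V},\qquad V\ge1,\quad\delta\in[0,1].
\]
\end{corollary}

\section{Moment estimates}\label{sec:moment}

Below, $c$ and $C$ are positive constants that may change from line to line and never depend on $\delta\in(0,1]$.

We begin with two basic relations. At a collision with normal $\nu$ and impact speed $g$, every $w\in H$ satisfies
\begin{equation}\label{eq:fejer}
|v(t)-w|^2-|v(t-)-w|^2=-\big(1-\alpha_\delta(g)^2\big)g^2-2\big(1+\alpha_\delta(g)\big)g\la w,\nu\ra .
\end{equation}
In particular, the collision does not increase $|v-w|$ if $\la w,\nu\ra\ge0$. Next, let $[v]_R=(R^2+|v|^2)^{1/2}$ with $R\ge1$. It\^o's formula gives, for $t<\zeta$,
\begin{equation}\label{eq:ito}
[v(t)]_R\le[v(0)]_R+M(t)+\frac{nt}{2R}-J(t).
\end{equation}
Here $M$ is a continuous martingale with $\d\la M\ra\le\d t$, and $J(t)=\sum_{s\le t}([v(s-)]_R-[v(s)]_R)$ is a sum of nonnegative terms. Hence $\sup_{s<t\wedge\zeta}|v(s)|$ has moments of all orders, uniformly in $\delta$.

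The goal of this section is the following Lyapunov bound.

\begin{lemma}\label{lem:lyap}
There are $T\in(0,1]$, $R\ge1$, $\lambda,\varrho\in(0,1)$ and $C>0$ such that $\Psi(x,v)=e^{\lambda[v]_R}$ satisfies
\[
P^\delta_t\Psi\le e^t\Psi\quad(t\ge0),\qquad P_T^\delta\Psi\le\varrho\Psi+C .
\]
\end{lemma}

It rests on the next estimate, which we prove at the end of the section.

\begin{proposition}\label{prop:loss}
There are $T,\varepsilon_0,p_0\in(0,1]$ and $V_0>0$ such that the following holds for all $\delta\in(0,1]$ and all initial states in $\Omega$ with $V=|v(0)|\ge V_0$. With $Q=\sum_{t\le T}g_t^2\one\{g_t>g_*\}$,
\begin{equation}\label{eq:loss}
\P\Big(Q\ge\varepsilon_0V,\ \sup_{t\le T}|v(t)|\le2V\Big)\ge p_0 .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Lemma \ref{lem:lyap}]
Put $j_0=(1-\alpha_*^2)\varepsilon_0/5$, $R=4n/(p_0j_0)$ and $\lambda=p_0j_0/8$. The first bound follows from \eqref{eq:ito} and $\E e^{\lambda M(t)}\le e^{\lambda^2t/2}$.

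Suppose $V\ge\max\{V_0,R\}$. On the event in \eqref{eq:loss}, a collision with $g>g_*$ lowers $[v]_R$ by
\[
\frac{(1-\alpha(g)^2)g^2}{[v(t-)]_R+[v(t)]_R}\ge\frac{(1-\alpha_*^2)g^2}{5V}.
\]
Thus $\P(J(T)\ge j_0)\ge p_0$, and $\E e^{-2\lambda J(T)}\le1-p_0(1-e^{-2\lambda j_0})\le e^{-\lambda p_0j_0}$. By \eqref{eq:ito} and the Cauchy--Schwarz inequality,
\[
P_T^\delta\Psi\le\Psi\exp\Big\{\frac{\lambda n}{2R}+\lambda^2-\frac{\lambda p_0j_0}{2}\Big\}=\Psi e^{-\lambda p_0j_0/4}.
\]
For smaller $V$, the first bound shows that $P_T^\delta\Psi\le C$.
\end{proof}

To prove Proposition \ref{prop:loss}, we need to know that weak collisions cannot change the velocity much over a short distance, however many of them there are. As in the collision counting of \cite{BFK}, the reasons are the convexity of the obstacles and the nondegeneracy of the corners.

\begin{lemma}\label{lem:rigid}
There is a constant $C_0$ with the following property. Suppose that $(t_1-t_0)\sup_{[t_0,t_1]}|v|\le\theta$, and that $|W(t)-W(t_0)|\le\gamma$ and $g_t\le\gamma$ for all $t\in(t_0,t_1]$. Then $|v(t)-v(t_0)|\le C_0\gamma$ on $[t_0,t_1]$.
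\end{lemma}

\begin{proof}
Write $v_0=v(t_0)$, $u=u(x(t_0))$ and $\Delta(t)=\sup_{[t_0,t]}|v-v_0|$. The position stays within $\theta$ of $x(t_0)$, so \eqref{eq:cone} applies along the whole path to every pair $k$ that collides in $(t_0,t_1]$. For such a pair, let $f_k(t)=\la v_0,\nu_k(x(t))\ra$. Since $\nabla^2h_k\ge0$, polarization gives
\[
f_k'=\la v_0,\nabla^2h_k\,v\ra\ge-\tfrac14\la v-v_0,\nabla^2h_k(v-v_0)\ra\ge-\frac{|v-v_0|^2}{2a}.
\]
As $\int_{t_0}^{t_1}|v-v_0|\,\d t\le2\theta$, the function $f_k$ decreases by at most $\theta\Delta(t)/a\le\kappa\Delta(t)/4$ on any subinterval of $[t_0,t]$.

Let $s_1<s_2<\cdots$ be the times in $(t_0,t_1]$ at which some pair collides for the first time in this interval. There are at most $m$ of them, and $\Delta\le\gamma$ before $s_1$. Fix $t\in[s_1,t_1]$ and let $s_j$ be the last of these times with $s_j\le t$. If the pair $k$ first collides at $s_l\le s_j$, then $f_k(s_l)\ge-\gamma-\Delta(s_l-)$. Hence, at each of its collisions up to time $t$,
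\[
f_k\ge-\gamma-\Delta(s_j-)-\kappa\Delta(t)/4 .
\]
Define $b$ by $\kappa b=2\gamma+\Delta(s_j-)+\kappa\Delta(t)/4$, and set $w(s)=v_0+W(s)-W(t_0)+bu$. Then $\la w,\nu_k\ra\ge0$ at every collision in $(t_0,t]$, and $v-w$ is constant between collisions. By \eqref{eq:fejer}, $|v-w|\le b$ on $[t_0,t]$. Therefore $\Delta(t)\le\gamma+2b$, which rearranges to
\[
\Delta(t)\le\kappa^{-1}\big(10\gamma+4\Delta(s_j-)\big).
\]
Induction on $j\le m$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loss}]
We choose first $T\in(0,1]$, then $\varepsilon\in(0,1]$, and finally $V_0$. Throughout, $V$ is large in terms of $T$ and $\varepsilon$, and the constants $c,C$ are independent of $\varepsilon$ and $V$.

One of the $dN$ coordinates of $v(0)$ has modulus at least $V/\sqrt{dN}$. The corresponding coordinates of the $N$ velocities sum to zero, so, once ordered, they have a gap of length at least $c_0V$, where $c_0=1/(N\sqrt{dN})$. This splits the spheres into nonempty groups $A$ and $B$ with
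\[
|v_i(0)-v_j(0)|\ge c_0V,\qquad i\in A,\ j\in B .
\]
We call these pairs \emph{cross pairs} and their collisions \emph{cross collisions}.

Divide $[0,T]$ into $L=\lceil2TV/\theta\rceil$ \emph{windows} of equal length $\tau$, so that $\theta/(3V)\le\tau\le\theta/(2V)$. Let $\Ec$ be the event that
\begin{equation}\label{eq:E}
\sup_{t\le T}|v(t)|\le2V,\qquad \sup_{s,t\le T,\ |s-t|\le\tau}|W(t)-W(s)|\le1,\qquad Q<\frac{\varepsilon TV}{32}.
\end{equation}
By \eqref{eq:ito} and the continuity of $W$, the probability of the first two conditions tends to $1$ as $V\to\infty$, uniformly in the initial state and in $\delta$. It is therefore enough to bound $\P(\Ec)$ away from $1$.

\medskip
\emph{Step 1: cross pairs remain fast.}
Let $\Gamma_l$ be the maximum of $g_*$ and the impact speeds in the $l$-th window, with its left endpoint removed. On $\Ec$, Lemma \ref{lem:rigid} and the Cauchy--Schwarz inequality give
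\[
\sup_{t\le T}|v(t)-v(0)|\le C_0\sum_{l=1}^L\Gamma_l\le C_0\big(g_*L+\sqrt{LQ}\big)\le C_0\big(3g_*/\theta+\sqrt{3/\theta}\,\big)TV .
\]
Fix $T$ so small that the right side is at most $c_0V/4$. Then, on $\Ec$, every cross pair satisfies
\begin{equation}\label{eq:fast}
c_0V/2\le|v_i(t)-v_j(t)|\le2\sqrt2\,V,\qquad t\le T .
\end{equation}

We will use the following consequence twice. Let $\gamma\le\sqrt V$, and let $\xi$ be a Lipschitz path in $\R^d$ with $|\xi'-\rho|\le\sqrt2C_0\gamma$, where $|\rho|\ge c_0V/2$. Expanding the square shows that, for $|q|=a$,
\begin{equation}\label{eq:parabola}
|q+\xi(r')-\xi(r)|^2\ge a^2+2(r'-r)\la q,\rho\ra-C\gamma|r'-r|+cV^2|r'-r|^2 .
\end{equation}

\medskip
\emph{Step 2: cross collisions leave gaps.}
On $\Ec$, all impact speeds up to time $T$ are at most $\sqrt V$. Suppose that a cross pair collides at two times $r<r'$ in one window. Let $\xi$ be the lift of $x_i-x_j$ to $\R^d$ with $|\xi(r)|=a$. It moves by at most $\sqrt2\theta$ in the window and $a+\sqrt2\theta<\frac12$, so $|\xi(r')|=a$ too. The outgoing relative velocity $\rho=\xi'(r+)$ satisfies $\la\xi(r),\rho\ra\ge0$. By Lemma \ref{lem:rigid} and \eqref{eq:fast}, we may apply \eqref{eq:parabola} with $q=\xi(r)$ and $\gamma=\sqrt V$. This gives $r'-r\le CV^{-3/2}$.

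The cross collisions of a window thus lie in at most $m$ intervals, of total length at most $\tau/4$. The rest of the window consists of at most $m+1$ intervals, and those shorter than $\ell_0=\tau/(4m+4)$ have total length at most $\tau/4$. Remove the times of cross collisions from $(0,T)$, and call the remaining open intervals \emph{flights}. We have shown that
\begin{equation}\label{eq:flights}
\text{on $\Ec$, the flights of length at least $\ell_0$ have total length at least $T/2$.}
\end{equation}

\medskip
\emph{Step 3: decoupling the groups.}
Fix deterministic $t\in[0,T)$ and $s\in(0,T]$. For $y\in\R^d$, let $\iota(y)\in H$ have components $|B|y/N$ on $A$ and $-|A|y/N$ on $B$. With $b=(N/(|A||B|))^{1/2}\le\sqrt2$, the map $b\iota$ is an isometry. Hence
\[
W(t+r)-W(t)=b\,\iota(\beta(r))+W^\perp(r),
\]
where $\beta$ is a standard Brownian motion in $\R^d$ and $W^\perp$ is an independent Brownian motion in $\iota(\R^d)^\perp$.

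Let $y(r)$ be the positions obtained by starting from $(x(t),v(t))$, driving the spheres by $W^\perp$, and letting cross pairs pass through each other. This process is defined up to its own lifetime and is independent of $\beta$. Adding an element of $\iota(\R^d)$ changes no relative position or velocity within a group. Consequently, up to and including the first cross collision after $t$, the process $y$ is defined and
\[
x(t+r)=y(r)+b\,\iota\Big(\int_0^r\beta\Big).
\]

Now let $\psi=s^{-1/2}(\one_{[0,s/2]}-\one_{(s/2,s]})$ and $Z=\int\psi\,\d\beta$. Then $Z$ is a standard Gaussian vector in $\R^d$, independent of $\tilde\beta(r)=\beta(r)-Z\int_0^r\psi$. The iterated integral of $\psi$ equals the constant $s^{3/2}/4$ for $r\ge s$. So, for a cross pair and for $r\ge s$ up to the first cross collision,
\begin{equation}\label{eq:shift}
x_i(t+r)-x_j(t+r)=\xi(r)+\sigma Z\pmod{\Z^d},\qquad\sigma=bs^{3/2}/4,
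\end{equation}
where $\xi$ is a lift of $y_i-y_j+b\int_0^{\,\cdot}\tilde\beta$. The path $\xi$ and its lifetime are measurable with respect to the $\sigma$-field $\Gc$ generated by $W|_{[0,t]}$, $W^\perp$ and $\tilde\beta$. The vector $Z$ is independent of $\Gc$.

As a first application, take $t=3T/4$ and $s=T/4$. If no cross collision occurs in $(3T/4,T]$, then $\xi(s)$ is defined and $\dist(\xi(s)+\sigma Z,\Z^d)\ge a$. The density of $\sigma Z$ modulo $\Z^d$ is bounded below, so
\begin{equation}\label{eq:p1}
\P\big(\text{a cross collision occurs in }(3T/4,T]\big)\ge p_1,
\end{equation}
where $p_1>0$ depends only on $d,N,a,T$.

\medskip
\emph{Step 4: a weak impact is unlikely.}
Let $\ell_0/4\le s\le T$ and $1\le\gamma\le\sqrt V$. Let $\Bc(t,s,\gamma)$ be the event that
\begin{itemize}
\item $\Ec$ holds;
\item the first cross collision after $t$ occurs at a time $t+r\le T$ with $s<r<4s$;
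\item all impact speeds in $(t,t+r]$ are at most $\gamma$.
\end{itemize}
We claim that
\begin{equation}\label{eq:weak}
\P\big(\Bc(t,s,\gamma)\big)\le\frac{C\gamma^2}{V\sqrt s}.
\end{equation}

Since $s\ge c/V$, we can divide $(s,4s]$ into at most $CsV$ intervals of length at most $\tau$. Fix one of them, $(r_0,r_1]$, and one cross pair. Let $\Bc'$ be the part of $\Bc(t,s,\gamma)$ on which $r\in(r_0,r_1]$ and the collision at $t+r$ involves this pair.

Condition on $\Gc$. By \eqref{eq:shift}, on $\Bc'$ the derivative $\xi'$ is the true relative velocity on $[s,r)$. We may therefore assume that $\rho=\xi'(r_0+)$ is defined and obeys the bounds in \eqref{eq:fast}, as otherwise $\Bc'$ cannot occur. Let $r^*\le r_1$ be maximal such that $\xi$ is defined on $[r_0,r^*)$ and $|\xi'-\rho|\le\sqrt2C_0\gamma$ there. Extend $\xi$ to $r^*$ by continuity and put $K=\xi([r_0,r^*])$. This compact set is determined by $\Gc$, and its diameter is at most $3V\tau\le a/(4\sqrt d)$.

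On $\Bc'$, Lemma \ref{lem:rigid} applied to $[t+r_0,t+r]$ shows that $r\le r^*$. Moreover, there is $l\in\Z^d$ such that $q=\xi(r)+\sigma Z-l$ has length $a$. We have $|\la q,\xi'(r-)\ra|=\sqrt2ag_{t+r}\le\sqrt2a\gamma$, and hence $|\la q,\rho\ra|\le C\gamma$. Minimizing the right side of \eqref{eq:parabola} over $r'$ yields
\[
a^2-C\gamma^2/V^2\le\dist(l-\sigma Z,K)^2\le a^2 .
\]
Lemma \ref{lem:shell}, applied to $-Z$, now gives $\P(\Bc'\mid\Gc)\le C\gamma^2/(V^2\sigma)$. Summing over the pairs and the $CsV$ intervals proves \eqref{eq:weak}.

\medskip
\emph{Step 5: summing over scales.}
Consider a flight $(t_-,t_+)$ of length at least $\ell_0$ that ends in a cross collision. Choose $s\in\{T/2,T/4,\dots\}$ with $2s\le t_+-t_-<4s$, and let $t$ be the smallest multiple of $s$ with $t\ge t_-$. Then $t_+$ is the first cross collision after $t$, and $s<t_+-t<4s$. Distinct flights give distinct pairs $(t,s)$. Set
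\[
\gamma_s=(\varepsilon V)^{1/2}s^{3/8}.
\]
Since $s>\ell_0/4\ge c/V$, we have $g_*\le\gamma_s\le\sqrt V$ for large $V$. Call the flight \emph{weak} if all impact speeds in $(t_-,t_+]$ are at most $\gamma_s$, and \emph{strong} otherwise.

Let $\Lambda$ be the total length of the weak flights. On $\Ec$, a weak flight implies the event $\Bc(t,s,\gamma_s)$. There are $T/s$ possible values of $t$ for each $s$, so \eqref{eq:weak} gives
\begin{equation}\label{eq:Lambda}
\E[\Lambda\one_\Ec]\le\sum_s\frac Ts\cdot4s\cdot C\varepsilon s^{1/4}\le C\varepsilon T .
\end{equation}
A strong flight contributes to $Q$ at least $\gamma_s^2\ge\varepsilon Vs\ge\varepsilon V(t_+-t_-)/4$, and the intervals $(t_-,t_+]$ are disjoint. On $\Ec$, the strong flights therefore have total length at most $4Q/(\varepsilon V)<T/8$.

Suppose that $\Ec$ holds and that a cross collision occurs in $(3T/4,T]$. The only flight that may fail to end in a cross collision is the last, and in that case it is shorter than $T/4$. So \eqref{eq:flights} forces $\Lambda\ge T/8$. By \eqref{eq:p1}, \eqref{eq:Lambda} and Markov's inequality,
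\[
\P(\Ec)\le1-p_1+C\varepsilon .
\]
Fix $\varepsilon$ with $C\varepsilon\le p_1/2$. Then \eqref{eq:loss} holds for large $V$, with $\varepsilon_0=\varepsilon T/32$ and $p_0=p_1/4$.
\end{proof}

\section{Geometric ergodicity}\label{sec:erg}

Section \ref{sec:irr} provides the minorization needed for Harris' theorem, and Section \ref{sec:feller} the compactness needed to remove the threshold. The main results are proved in Section \ref{sec:proofs}. Throughout, $T$ is the time from Lemma \ref{lem:lyap}.

\subsection{Irreducibility}\label{sec:irr}
The sublevel sets of $\Psi$ contain states arbitrarily close to multiple collisions. We leave their vicinity by letting the noise imitate a large constant force.

\begin{proposition}\label{prop:irr}
For every $R_0>0$ and every closed ball $K\subset\Omega$, there is $p>0$ such that $P_T^\delta(z,\cdot)\ge p\,\mathrm{Leb}|_K$ for all $\delta\in(0,1]$ and all $z=(x,v)\in\Omega$ with $|v|\le R_0$.
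\end{proposition}

\begin{proof}
Let $u=u(x)$ and $R_1=R_0+2/\kappa+1$. Fix $t_1\in(0,T/2]$ with $R_1t_1\le\kappa\theta/8$, and put $F=\theta/t_1^2$. The event
\[
\sup_{t\le t_1}|W(t)-Ftu|\le1
\]
has positive probability, which does not depend on $u$ by rotation invariance. We work on this event and set $w(t)=W(t)+u/\kappa$.

As long as $t\le t_1$ and the position has stayed within $\theta$ of $x$, \eqref{eq:cone} gives $\la w,\nu_k\ra\ge0$ at every collision. By \eqref{eq:fejer}, $|v(t)-w(t)|\le R_0+1/\kappa$, and hence $|v(t)-Ftu|\le R_1$. The distance traveled is then at most $\theta/2+\theta/8<\theta$, so this bound persists up to time $t_1$.

If $h_k(x)\le2\theta$, it follows that
\[
h_k(x(t_1))\ge\int_0^{t_1}(\kappa Ft-R_1)\,\d t\ge\kappa\theta/4 .
\]
The other pairs have $h_k(x(t_1))\ge\theta$. Thus the state at time $t_1$ lies in the compact set
\[
\{x\in D:\min_kh_k(x)\ge\kappa\theta/4\}\times\{|v|\le Ft_1+R_1\}\subset\Omega .
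\]
We conclude by the Markov property and Lemma \ref{lem:killed}, applied over the remaining time $T-t_1$.
\end{proof}

\subsection{Uniform strong Feller property and tightness}\label{sec:feller}

\begin{lemma}\label{lem:feller}
The maps $(t,z)\mapsto P^\delta_t(z,\cdot)$, $\delta\in(0,1]$, are equicontinuous on $(0,\infty)\times\Omega$ in total variation.
\end{lemma}

\begin{proof}
Fix $(t,z)$ and $s\in(0,t)$. For $(t',z')$ near $(t,z)$, put $s'=s+t'-t$. Since $P^\delta_{t-s}$ contracts total variation,
\[
\|P^\delta_t(z,\cdot)-P^\delta_{t'}(z',\cdot)\|_{\mathrm{TV}}\le\|P^\delta_s(z,\cdot)-P^\delta_{s'}(z',\cdot)\|_{\mathrm{TV}} .
\]
If $s$ is small, free motion started near $z$ is unlikely to leave $D$ before time $2s$. The two laws on the right are then as close as we wish to the Gaussian laws of free motion. For fixed $s$, the distance between these Gaussian laws tends to $0$ as $(s',z')\to(s,z)$. None of these bounds involves $\delta$.
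\end{proof}

Next we show that no mass accumulates at the contact set as $\delta\to0$. The test functions are built from $\la v,\nu_k\ra$. This is the hard sphere version of the cross term $\la x,v\ra/|x|$ used for singular potentials in \cite{LM,NO}.

\begin{lemma}\label{lem:tight}
For each $t>0$ and $z\in\Omega$, the family $\{P^\delta_t(z,\cdot)\}_{\delta\in(0,1]}$ is tight in $\Omega$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $t$ and $z$. We first show that, for every pair $k$ and every $r\in(0,\theta)$,
\begin{equation}\label{eq:occ}
\E\int_0^t\one\{h_k(x(s))<r\}\,\d s\le Cr^{1/3}.
\end{equation}
By \eqref{eq:cone} and a partition of unity, there is a smooth field $U:\M\to H$ with $\la U,\nu_l\ra\ge\kappa$ on $\overline D\cap\{h_l=0\}$ for every pair $l$. Each collision increases $\la U(x),v\ra$ by at least $\kappa g$. It\^o's formula and \eqref{eq:ito} therefore give
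\[
\kappa\,\E\sum_{s\le t}g_s\le C\,\E\Big[|v(0)|+|v(t)|+\int_0^t|v|^2\d s\Big]\le C .
\]

Let $\chi$ be smooth and nondecreasing, equal to the identity on $[0,\theta]$, and constant on $(-\infty,-\theta]$ and on $[2\theta,\infty)$. Then $\varphi=\chi\circ h_k$ is smooth on $\M$. The time derivative of $\varphi(x(s))$ is $Y=\la\nabla\varphi(x),v\ra$. It satisfies $\d Y=\la\nabla\varphi,\d W\ra+\d I$, where the total variation of $I$ on $[0,t]$ has expectation at most $C$, by the previous bound.

For $\eta\in(0,1)$, apply It\^o's formula to $(\eta^2+Y^2)^{1/2}$. This function of $Y$ is convex, so its jump corrections are nonnegative. Its first derivative is bounded by $1$, and its second derivative is at least $1/(3\eta)$ on $[-\eta,\eta]$. Since $|\nabla\varphi|=1$ where $0\le h_k<\theta$, we obtain
\[
\E\int_0^t\one\{h_k<\theta,\ |Y|\le\eta\}\,\d s\le C\eta .
\]
The product rule for $(\varphi\wedge r)Y$ gives
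\[
\E\int_0^t\one\{h_k<r\}Y^2\,\d s=\E\big[(\varphi\wedge r)Y\big]_0^t-\E\int_0^t(\varphi\wedge r)\,\d I\le Cr .
\]
The left side of \eqref{eq:occ} is thus at most $C(\eta+r/\eta^2)$. Taking $\eta=r^{1/3}$ proves \eqref{eq:occ}.

By Lemma \ref{lem:feller}, for small $b>0$ the law $P_t^\delta(z,\cdot)$ is uniformly close in total variation to the average $b^{-1}\int_{t-b}^tP^\delta_s(z,\cdot)\,\d s$. For fixed $b$, these averages are tight in $\Omega$ by \eqref{eq:occ} and \eqref{eq:ito}. The lemma follows.
\end{proof}

\subsection{Proof of the main results}\label{sec:proofs}
We use Harris' theorem in the form of \cite[Theorems 1.2 and 1.3]{HM}. Let $P$ be a Markov kernel and $\Psi\ge1$ a function with $P\Psi\le\varrho\Psi+C_1$, where $\varrho<1$. Suppose that $P(z,\cdot)\ge p\pi$ whenever $\Psi(z)\le C_2$, where $p>0$, $\pi$ is a probability measure and $C_2>2C_1/(1-\varrho)$. Then $P$ has a unique invariant probability measure $\mu$, we have $\mu(\Psi)\le C_1/(1-\varrho)$, and
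\[
|P^lf-\mu(f)|\le Ce^{-cl}\Psi\qquad\text{whenever }|f|\le\Psi .
\]
The constants $c,C$ depend only on $\varrho,C_1,C_2,p$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:lyap} and Proposition \ref{prop:irr} verify these hypotheses for $P=P_T^\delta$, with constants independent of $\delta$. Let $\mu^\delta$ be the resulting measure. For each $t$, the measure $\mu^\delta P^\delta_t$ is also invariant for $P^\delta_T$, and so equals $\mu^\delta$. Hence $\mu^\delta$ is the unique invariant probability measure of the semigroup.

For $t=lT+r$ with $0\le r<T$, apply the discrete time estimate to $P^\delta_rf$, which satisfies $|P_r^\delta f|\le e\Psi$. Since $e^{\lambda|v|}\le\Psi\le e^{\lambda R}e^{\lambda|v|}$, this gives \eqref{eq:mix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Lemma \ref{lem:tight} and a diagonal argument, there is a subsequence along which $P_t^\delta(z,\cdot)$ converges weakly for all $(t,z)$ in a countable dense set. Lemmas \ref{lem:feller} and \ref{lem:tight} extend this to all $(t,z)\in(0,\infty)\times\Omega$. They also show that the limits $P_t^0(z,\cdot)$ are probability measures on $\Omega$, and that $P^\delta_tf\to P^0_tf$ locally uniformly for $f\in C_b(\Omega)$. Local uniform convergence and tightness allow us to pass to the limit in $P^\delta_{t+s}f=P^\delta_tP^\delta_sf$. With $P_0^0$ the identity, $P^0_t$ is therefore a Markov semigroup.

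1. On $\{t<\zeta\}$, the trajectory with law $\alpha$ has finitely many collisions up to time $t$, each with positive impact speed. It thus agrees on $[0,t]$ with the trajectory with law $\alpha_\delta$ for all small $\delta$. By Proposition \ref{prop:wp}, $z(t)\in\Omega$ almost surely on this event. Fatou's lemma gives $P_t^0f(z)\ge\E[f(z(t));t<\zeta]$ for nonnegative $f\in C_b(\Omega)$, which is \eqref{eq:ext}. If $\zeta=\infty$ almost surely, both sides are probability measures and so coincide.

2. Fix $z$. By \eqref{eq:mix}, $\mu^\delta$ is within $C(z)e^{-ct}$ of $P_t^\delta(z,\cdot)$ in total variation, for all $t$ and $\delta$. Hence the measures $\mu^\delta$ are tight and converge weakly, along the subsequence, to a probability measure $\mu^0$. The moment bound in \eqref{eq:mix} passes to the limit by lower semicontinuity. The second bound passes to the limit for $f\in C_b(\Omega)$ with $|f|\le e^{\lambda|v|}$, and these functions determine the weighted total variation norm. So \eqref{eq:mix} holds for $\delta=0$.

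Finally, $\mu^0(P^0_sf)=\lim_{t\to\infty}P^0_{t+s}f(z)=\mu^0(f)$ for bounded $f$, so $\mu^0$ is invariant. Uniqueness follows from the convergence $P^0_tf\to\mu^0(f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
The upper bound follows from \eqref{eq:mix}. Since $\{|v_i|\ge V\}$ is closed, it suffices by weak convergence to prove the lower bound uniformly in $\delta>0$.

Let $x^*$ be a configuration with a free lane. Let $u\in H$ be the unit vector that translates sphere $i$ along the first axis relative to the others, so that $\la v,u\ra\le\sqrt2|v_i|$ on $H$. By periodicity, there is $r_0>0$ such that $D$ contains the tube
\[
\{x^*+ru+y:\ r\in\R,\ y\perp u,\ |y|<2r_0\}.
\]
Under free motion, the component $(y,w)$ of the state orthogonal to $u$ evolves independently of the component along $u$. Let $S=\{|y|\le r_0,\ |w|\le1\}$. By Lemma \ref{lem:killed}, there is $p>0$ such that, from any point of $S$ and with probability at least $p$, the orthogonal component keeps $|y|<2r_0$ for a unit of time and ends in $S$. Independently, $\la v,u\ra$ increases by at least $1$ during this time with probability greater than $1/7$.

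Choose a closed ball $K\subset\Omega$ of states with $(y,w)\in S$ and $\la v,u\ra\ge0$, and let $l=\lceil2V\rceil$. Repeating the above event $l$ times produces no collision, so
\[
P_l^\delta\big(z,\{|v_i|\ge V\}\big)\ge(p/7)^l,\qquad z\in K .
\]
The moment bound in \eqref{eq:mix}, Proposition \ref{prop:irr} and invariance give $\mu^\delta(K)\ge c$. By invariance again, $\mu^\delta(|v_i|\ge V)\ge c(p/7)^l\ge e^{-CV}$.
\end{proof}

\appendix

\section{Auxiliary results}\label{sec:app}

We prove here the three lemmas quoted above, followed by Proposition \ref{prop:wp}.

\begin{lemma}\label{lem:generic}
For fixed $d$ and $N$, Assumption \ref{as:jam} holds in every component for all but finitely many $a\in(0,\frac12)$.
\end{lemma}

\begin{proof}
Suppose that it fails at $x$, and let $I$ be the set of pairs in contact there. By separation of convex sets, a convex combination of the vectors $\nu_k(x)$, $k\in I$, vanishes. Lift $x$ to $[0,1]^{dN}$. For each $k=\{i,j\}\in I$ there is $l_k\in\{-1,0,1\}^d$ such that the polynomial $F_k(x)=|x_i-x_j-l_k|^2$ equals $a^2$. Hence $a^2$ is a value of the coordinate $b$ on the real algebraic set
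\[
\Big\{(x,(\lambda_k)_{k\in I},b):\ F_k(x)=b\ \ (k\in I),\ \ \sum_k\lambda_k=1,\ \ \sum_k\lambda_k\nabla F_k(x)=0\Big\}.
\]
Such a set is a finite union of connected smooth manifolds \cite[Chapter 2]{BCR}. On each of them $\d b=\sum_k\lambda_k\,\d F_k=0$, so $b$ takes finitely many values. There are finitely many choices of $I$ and $(l_k)$.
\end{proof}

\begin{lemma}\label{lem:shell}
Let $K\subset\R^d$ be a nonempty compact set of diameter at most $a/(4\sqrt d)$. For $0<\eta\le a^2/2$, let $S=\{y:a^2-\eta\le\dist(y,K)^2\le a^2\}$. If $Z$ is a standard Gaussian vector and $0<\sigma\le1$, then
\[
\P(\sigma Z\in S+\Z^d)\le C(a,d)\,\eta/\sigma .
\]
\end{lemma}

\begin{proof}
Fix $y_0\in K$. Every $y\in S$ has $|y-y_0|\ge a/2$. So $S$ is covered by the $2d$ sets $S_f=\{y\in S:\la y-y_0,f\ra\ge a/(2\sqrt d)\}$, where $f$ runs over the coordinate vectors and their negatives.

For $y\in S_f$ and $y'\in K$ we have $\la y-y',f\ra\ge a/(4\sqrt d)$. Hence, for $r>0$,
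\[
\dist(y+rf,K)^2\ge\dist(y,K)^2+\frac{ra}{2\sqrt d}.
\]
A line parallel to $f$ therefore meets $S_f$ in a set of diameter at most $2\sqrt d\,\eta/a$. Since $S$ has diameter less than $2$, such a line meets $S_f+\Z^d$ in a $1$-periodic set of measure at most $C\eta$ per period. The density of $\sigma\la Z,f\ra$ modulo $1$ is at most $C/\sigma$. Conditioning on the other coordinates of $Z$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:killed}
Let $O$ be a connected open subset of a Euclidean space or of a flat torus. Let $t>0$, and let $K_1,K_2$ be compact sets of states with positions in $O$. There is $p>0$ such that free motion started at any $z\in K_1$ satisfies
\[
\P\big(x([0,t])\subset O,\ (x(t),v(t))\in\cdot\,\big)\ge p\,\mathrm{Leb}|_{K_2}.
\]
\end{lemma}

\begin{proof}
On a torus, lift $K_1$ and $K_2$ to compact sets over one component of the preimage of $O$ in the universal cover. It thus suffices to treat the Euclidean case. There, the final state $z'$ has a Gaussian density that is positive and continuous in $(z,z')$.

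Given $z'$, the position path is $c_{z,z'}+b$. Here $c_{z,z'}$ is the cubic polynomial with the prescribed positions and velocities at both ends, and $b$ is a centered Gaussian bridge whose law does not depend on $(z,z')$. Because Wiener measure has full support, the support of $b$ contains every $C^1$ path that vanishes with its derivative at both ends.

Since $O$ is open and connected, it contains a $C^1$ path with the prescribed end data. So the probability that $c_{z,z'}+b$ stays in $O$ is positive. It is lower semicontinuous in $(z,z')$ by Fatou's lemma, and hence bounded below on $K_1\times K_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wp}]
In the first three steps, $W$ is a fixed continuous path. For $s<t$, let $\Phi_{s,t}$ map the state at time $s$ to the state at time $t$. Its domain consists of the states whose trajectory survives past $t$ and has no contact at time $t$.

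\medskip
\emph{Step 1: preimages of null sets under $\Phi_{s,t}$ are null. For the elastic law $\alpha\equiv1$, the map is also injective and preserves volume.}

Free motion is affine and preserves volume. Consider next the trajectories with exactly one collision, say at time $r$ and at the point $y\in\{h_k=0\}$. Let $w$ be the incoming velocity if $s'=s$, and the outgoing velocity if $s'=t$. With $p=w-W(r)$, the state at time $s'$ is
\[
\Big(y+(s'-r)p+\int_r^{s'}W,\ \ p+W(s')\Big).
\]
This is a $C^1$ function of $(r,y,p)$ with Jacobian $|\la w,\nu_k(y)\ra|$, and it is injective on the parameters under consideration. By the area formula, Lebesgue measure on the initial states, and likewise on the final states, corresponds to the measure $|\la w,\nu_k\ra|\,\d r\,\d S(y)\,\d w$, where $\d S$ is surface measure.

The collision changes only the normal component of $w$, from $-g$ to $g\alpha_\delta(g)$. This map pulls null sets back to null sets by Assumption \ref{as:alpha}, and it preserves the above measure in the elastic case.

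A general trajectory can be cut at rational times without contact into pieces with at most one collision. The domain of $\Phi_{s,t}$ thus splits into countably many sets, on each of which $\Phi_{s,t}$ is a composition of the maps just described. Elastic trajectories are determined backward in time, which gives injectivity. This proves the claim.

It also follows that the states whose trajectory has a collision at a prescribed time $t<\zeta$ form a null set. Indeed, at some rational time shortly before $t$, such a trajectory lies in the preimage of $\partial D\times H$ under free motion.

\medskip
\emph{Step 2: for almost every state at time $s$, the elastic trajectory does not end in finite time with bounded velocity.}

Fix $R$, and let $\mathcal N$ be the set of states with $\zeta\le s+R$ and $|v|\le R$ before $\zeta$. For $0<\tau<\theta/R$, let $\omega(\tau)$ be the modulus of continuity of $W$ on $[s,s+R]$ plus $2R^2\tau/a$. Let $S_\tau$ be the set of states with $|v|\le R$ for which either
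\begin{itemize}
\item two distinct pairs have $h_k\le R\tau$, or
\item some pair has $h_k\le R\tau$ and $|\la v,\nu_k\ra|\le2\omega(\tau)$.
\end{itemize}
Under normalized volume on $\M$, the differences $x_i-x_j$ of two distinct pairs are independent and uniform. Hence $S_\tau$ has volume at most $C(R)\tau(\tau+\omega(\tau))$.

Take a state in $\mathcal N$, and let $t$ be the last point of the grid $s,s+\tau,s+2\tau,\dots$ strictly before $\zeta$. Discarding a null set, we may assume that $t$ is not a collision time. We claim that the state at time $t$ lies in $S_\tau$. If not, at most one pair can touch during $[t,\zeta]$, and it has $|\la v,\nu_k\ra|>2\omega(\tau)$ at time $t$. This normal velocity changes by at most $\omega(\tau)$ along a stretch of free motion and changes sign at a collision. So there is at most one contact in $[t,\zeta]$, and it is regular. This contradicts the definition of $\zeta$.

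By Step 1, $\mathcal N$ has volume at most $(R/\tau+1)\,C(R)\tau(\tau+\omega(\tau))$, which tends to $0$ with $\tau$.

\medskip
\emph{Step 3: the same holds for the law $\alpha_\delta$.}

Suppose that $\zeta<\infty$ and that $v$ is bounded before $\zeta$. Choose $t_0<\zeta$ so that the position stays within $\theta$ of $x(t_0)$ on $[t_0,\zeta)$. By \eqref{eq:cone}, for $t<\zeta$,
\[
\kappa\sum_{t_0<r\le t}g_r\le\big\la u(x(t_0)),\,v(t)-v(t_0)-W(t)+W(t_0)\big\ra ,
\]
and the right side is bounded. Only finitely many collisions therefore have $g>\delta$. From some rational time without contact onward, the trajectory is elastic and ends at $\zeta$. By Steps 1 and 2, the initial states for which this happens form a null set.

\medskip
\emph{Step 4: every initial state is good almost surely.}

Let $W$ be Brownian, and fix $z\in\Omega$ and $t>0$. By \eqref{eq:ito}, $v$ is almost surely bounded before $\zeta$ when $\zeta<\infty$. For $0<r<t$, the state of free motion at time $r$ has a density and is independent of the later increments of $W$. By the previous steps and Fubini's theorem, the probability that $\zeta<\infty$ or that $t$ is a collision time is at most the probability that free motion leaves $D$ by time $r$. This tends to $0$ as $r\to0$.
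\end{proof}

\end{document}
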